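# On size and variance of growth of business firms

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the size–variance relationship for firms made of independent products whose sizes are lognormal, with logarithmic variance $V$. In this model the scaling exponent $\beta$ has so far been estimated mainly by simulation. We prove that, as a function of the number of products, it satisfies $2/(V+12)<\beta<1/2$ for every number of products and every $V$. The lower bound is sharp to leading order, since the smallest exponent obeys $1/\beta_{\min}=V/2+2+\pi^2/4+O(1/V)$. We then classify firms by size, allow products to enter and exit, and obtain the whole size–variance curve on a logarithmic scale for large $V$. When the number of products follows the Yule–Simon law, the exponent is first zero, then rises above $1/2$, and finally equals $1/2$. Among firms of intermediate size, the slow decay of the variance due to size shocks survives when the tail of the number of products is heavier than Zipf's law, and disappears otherwise.

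## 1 Introduction

In the stochastic approach to industrial growth of Ijiri and Simon [1], a firm collects business opportunities in proportion to the number it already holds. A main test for this approach is the finding that the standard deviation of growth rates decays with size as $S^{-\beta}$, with $\beta$ near $0.2$ rather than $1/2$ [2,3]. De Fabritiis, Pammolli and Riccaboni [4] combined proportional growth in the number of products with lognormal product sizes, and found by simulation that realistic parameters give $\beta$ between $0.1$ and $0.2$. Their model was developed into the generalized proportional growth framework [5,6], surveyed in [7].

We determine the scaling that this model predicts. Theorem 1 bounds the exponent for all parameter values, with no limit taken. Theorem 2 gives its minimum over the number of products, which proves a law of the form fitted numerically in [6] and identifies its constants. Theorems 3 and 4 give the variance conditional on size, which is the quantity measured in the data. They show that conditioning on size and conditioning on the number of products lead to different conclusions.

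## 2 Empirical and numerical findings

We take $\beta$ positive, reversing the sign used in [4]. That paper reports $\beta\approx0.167$ for pharmaceutical firms. It also finds nearly lognormal product sizes, and a number $K$ of products per firm that is close to Zipf's law.

The closest later work is that of Riccaboni, Pammolli, Buldyrev, Ponta and Stanley [6]. They show that the expansion of the variance in powers of $1/K$ diverges, and they turn to simulation. The local exponent has a minimum in $K$, which they fit by

$$\beta_{\min}\approx\frac1{0.54\,V+2.66},\tag{1}$$

almost independently of the size of the shocks. They regard $V$ between 4 and 8 as realistic. Conditional on size, they find a steep crossover from $\beta=0$ to $\beta=1/2$ when $K$ has a power-law distribution. When $K$ is exponential, they find that the variance turns upward for the largest firms.

Two other lines of work are related. For Pareto product sizes, the exponents are derived in [8–10], which also identify large firms dominated by one product. For lognormal sizes and fixed $K$, the mean Herfindahl index is the mean participation ratio of Derrida's random energy model [11]. Its leading asymptotics for $\ln K$ proportional to $V\to\infty$ are given in [12], and its first correction in the frozen phase $\ln K<V/2$ in [13]. We do not claim those results. They give neither bounds at finite $V$, nor control of the slope over all $K$, nor the variance conditional on size.

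## 3 Scaling under proportional growth

### 3.1 The model

A firm has $K$ products of sizes $\xi_1,\dots,\xi_K$. Its size, shares and Herfindahl index are

$$S=\sum_i\xi_i,\qquad w_i=\xi_i/S,\qquad H=\sum_iw_i^2 .$$

In the cross-section of firms, as in [5,6], the $\ln\xi_i$ are independent $N(0,V)$ variables, independent of $K$.

Each $\ln\xi_i$ moves as an independent Brownian motion with constant drift and variance rate $b^2>0$. Each product is lost at rate $\delta\ge0$, unless it is the firm's last. Each also generates, at rate $\nu\ge0$, a new product with an independent size $\xi$ from the same lognormal law. Given the state of the firm, the variance per unit time of its logarithmic growth is

$$\mathcal V=b^2H+\delta\,\mathbf 1_{K\ge2}\sum_i\ln^2(1-w_i)+\nu K\Lambda(S),\qquad \Lambda(x)=E\ln^2(1+\xi/x).\tag{2}$$

We first hold $K$ fixed and set $\delta=\nu=0$. The mean variance is then $b^2h(K)$, where $h(K)=E[H\mid K]$. The same function governs finite horizons: if the products are multiplied by independent copies of any $\eta$ with finite variance, the growth factor $\sum_i w_i\eta_i$ has variance $h(K)\operatorname{Var}\eta$.

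Formula (5) below extends $h$ to real $K\ge1$, and we define

$$\beta(K)=-\frac12\frac{d\ln h}{d\ln K},\qquad \beta_{\min}=\inf_{K\ge1}\beta(K).$$

Since $E[S\mid K]=Ke^{V/2}$, this is also the slope against expected size. The slope between any two integers is an average of $\beta$.

### 3.2 Firms with a given number of products

**Theorem 1.** *For every $V>0$ and every $K\ge1$,*

$$\frac2{V+12}<\frac1{4+V/4+\sqrt{V+V^2/16}}<\beta(K)<\frac12 .$$

We write $\beta$ as an average of one function, and bound that function by convexity. Let

$$F(y)=E\exp(-\xi e^{-y}),\qquad \ell=-\ln F,\qquad u=-\ell',\qquad p=-u'/u,\qquad r=u/\ell .$$

The function $F$ is a distribution function on the real line. The lognormal law satisfies $E[\xi f(\xi)]=e^{V/2}Ef(e^V\xi)$, which gives the classical functional equation (see [14])

$$F'(y)=e^{V/2-y}F(y-V).\tag{3}$$

Dividing by $F(y)$ and taking the logarithmic derivative yields

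$$p(y)=1+u(y)-u(y-V).\tag{4}$$

Put $Z=\xi e^{-y}$. The same property of the lognormal law, together with (3), gives

$$E[Z^2e^{-Z}]=e^{V/2-y}F'(y-V)=u(y-V)F'(y).$$

We now use the standard representation $S^{-2}=\int e^{-2y}\exp(-Se^{-y})\,dy$, as in [13], and obtain

$$h(K)=K\int u(y-V)F'(y)F(y)^{K-1}dy=E\,u(M-V),\tag{5}$$

where $M$ has distribution function $F^K$. We may take $M=\ell^{-1}(\mathcal E/K)$, with $\mathcal E$ a standard exponential variable.

**Lemma.** *On the whole real line, $u''>0$ and $-1/V<u'<0$. Moreover,*

$$0<p<1,\qquad 0<p'<\min(p^2,1/V),\qquad p<r\le\min(2p,\;p+V^{-1/2}).$$

*Proof.* Substituting $z=\ln\xi-y$ gives

$$F(y)=\frac{e^{-y^2/2V}}{\sqrt{2\pi V}}\int e^{-U(z)}dz,\qquad U(z)=\frac{z^2+2yz}{2V}+e^z .$$

Let $f\propto e^{-U}$ be the corresponding probability density, with mean $\bar z$ and cumulants $\kappa_j$. Then $u'=-1/V+\kappa_2/V^2$ and $u''=-\kappa_3/V^3$.

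The sign of $\kappa_3$ follows from a classical crossing argument [15]. The function $U(\bar z+t)-U(\bar z-t)$ vanishes at $t=0$ and is strictly convex for $t>0$. Hence $\Delta(t)=f(\bar z+t)-f(\bar z-t)$ changes sign at most once on $t>0$, from positive to negative. Since $\int_0^\infty t\Delta\,dt=0$, it does change sign, at some $t_0$. Therefore

$$\kappa_3=\int_0^\infty t(t^2-t_0^2)\Delta(t)\,dt<0,$$

and $u''>0$. By (3), $0<u\le e^{V/2-y}$. A positive, strictly convex function that vanishes at $+\infty$ has $u'<0$. The bound $u'>-1/V$ follows from $\kappa_2>0$.

Equation (4) now gives $p<1$ and

$$p'(y)=|u'(y-V)|-|u'(y)|\in(0,1/V).\tag{6}$$

The identity $u''=u(p^2-p')$ gives $p'<p^2$. Since $\ell(y)=\int_y^\infty u$ and $p$ increases, $r>p$.

Finally, let $B$ be positive and increasing. Integrating $(u/B)'=-(u/B)(p+B'/B)$ over $[y,\infty)$ shows that

$$p+B'/B\le B\ \text{ everywhere}\quad\Longrightarrow\quad r\le B,\tag{7}$$

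and likewise with strict inequalities. Both $B=2p$ and $B=p+V^{-1/2}$ satisfy the hypothesis. ∎

*Proof of Theorem 1.* Put $Q(y)=r(y)/p(y-V)$. By the Lemma, $Q>1$. Since $dM/d\ln K=1/r(M)$, differentiating (5) gives

$$2\beta(K)=\frac{E[\,u(M-V)/Q(M)\,]}{E[\,u(M-V)\,]}.\tag{8}$$

The differentiation is legitimate because $u(M-V)$ is dominated by its value at $K=1$, whose mean is $h(1)=1$. Thus $\beta<1/2$.

For the lower bound, fix $y$ and write

$$q=p(y),\qquad q_1=p(y-V),\qquad T=q/q_1>1 .$$

By (4) and convexity, $1-q=u(y-V)-u(y)\ge V|u'(y)|=Vq\,u(y)$. Hence

$$u(y-V)=1-q+u(y)\le(1-q)\Big(1+\frac1{Vq}\Big).$$

Next apply (4) at $y-V$, followed by convexity, (6) and $p'<p^2$:

$$1-q_1\le V|u'(y-2V)|=V\big(|u'(y-V)|+p'(y-V)\big)\le Vq_1\big(u(y-V)+q_1\big).$$

Multiply by $q/q_1$ and insert the preceding bound. This gives $T-q\le(1-q)(Vq+1)+Vq^2/T$, that is,

$$T-1\le Vq(1-q)+\frac{Vq^2}{T}.\tag{9}$$

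The maximum of the right side over $q$ is $VT/(4(T-1))$. Thus $(T-1)^2\le VT/4$, and

$$T\le T_V:=1+V/8+\sqrt{V/4+V^2/64}\qquad\text{for every }y .$$

Now take $B(y)=(1+T_V)\,p(y-V)$. Then $p+B'/B<q+q_1\le B$, so (7) gives $Q<1+T_V$. By (8),

$$1/\beta<2+2T_V=4+V/4+\sqrt{V+V^2/16}<V/2+6 .\qquad∎$$

The bound is informative at realistic $V$. For $K=2$, the product $w_1w_2$ is the logistic density evaluated at an $N(0,2V)$ variable. So $E[w_1w_2]\le(4\pi V)^{-1/2}$ and $h(2)\ge1-(\pi V)^{-1/2}$. The average of $\beta$ between $K=1$ and $K=2$ is $-\ln h(2)/(2\ln2)$. Together with Theorem 1, this proves

$$0.128<\beta_{\min}<0.21\qquad\text{for }V=5,$$

an interval close to the range that [4] obtained by simulation.

### 3.3 The smallest exponent

**Theorem 2.** *Let $V\to\infty$.*

*(a) If $\ln K/V\to\alpha^2/2$ with $0<\alpha<1$, then $V\beta(K)\to\dfrac1{2\alpha(1-\alpha)}$.*

*(b) The smallest exponent satisfies*

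$$\frac1{\beta_{\min}}=\frac V2+2+\frac{\pi^2}4+O(1/V).$$

*This value is attained, within the stated error, at some $K$ with $\ln K=V/8+O(\ln V)$.*

Formal differentiation of the expansion in [13] agrees with the local computation in Step 1 below. The theorem also requires control of that derivative, and the exclusion of every other range of $K$. Both come from Section 3.2.

*Proof. Step 1: local expansion.* Let $y=sV$, with $s$ in a compact subset of $(0,1)$, and put $q=p(y)$. Then

$$F'(y)=\frac{e^{-s^2V/2}}{\sqrt{2\pi V}}A(s),\qquad A(s)=\int\exp\Big((1-s)z-e^z-\frac{z^2}{2V}\Big)dz .$$

Uniformly in $s$, the function $A$ and its first two derivatives differ from those of $\Gamma(1-s)$ by $O(1/V)$. Since $F(y)\ge F(0)\ge1/(2e)$, both $u(y)$ and $u'(y)=-qu(y)$ are exponentially small in $V$. From $p=u-F''/F'$ we obtain

$$q=s+O(1/V),\qquad p'(y)=\frac1V-\frac{\psi'(1-s)}{V^2}+O(V^{-3}),\tag{10}$$

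where $\psi=\Gamma'/\Gamma$. By (4) and (6),

$$\frac1{p(y-V)}=\frac{1-q+u(y)}{p'(y)+|u'(y)|}=(1-q)\big(V+\psi'(1-q)\big)+O(1/V).$$

Next,

$$\frac1{r(y)}=\int_0^\infty\exp\Big(-\int_0^tp(y+v)\,dv\Big)dt .$$

For a small fixed $\epsilon$ and $t\le\epsilon V$, the inner integral equals $qt+t^2/2V+O(t^2/V^2)$ by (10). It is always at least $qt$, so larger $t$ contribute an exponentially small amount. Hence $1/r=1/q-1/(Vq^3)+O(V^{-2})$, and

$$Q(y)=Vq(1-q)+\chi(q)+O(1/V),\qquad \chi(q)=q(1-q)\psi'(1-q)+\frac{1-q}q .\tag{11}$$

Since $\psi'(1/2)=\pi^2/2$, we have $\chi(1/2)=1+\pi^2/8$. Put $Q_*=V/4+1+\pi^2/8$.

*Step 2: the supremum of $Q$.* Let $y$ now be arbitrary. Treating $T\le\sqrt V$ and $T>\sqrt V$ separately in (9) gives $T\le Vq(1-q)+1+\sqrt V$.

We have $Q=Tr/q$. By the Lemma, $r/q\le2$ always, and $r/q\le1+V^{-1/4}$ when $q\ge V^{-1/4}$. Therefore, uniformly in $y$,

$$Q(y)\le Vq(1-q)+O(V^{3/4}).$$

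If $q\notin[1/4,3/4]$, this is less than $Q_*$ for large $V$. If $q\in[1/4,3/4]$, then (10) and the monotonicity of $p$ give $y/V\in[1/5,4/5]$. In that case (11) yields

$$Q\le Q_*-V(q-\tfrac12)^2+O(|q-\tfrac12|)+O(1/V)\le Q_*+O(1/V).$$

By (8), $1/\beta(K)\le2Q_*+O(1/V)$ uniformly in $K\ge1$.

*Step 3: concentration of $M$.* Let $\ln K/V\to\alpha^2/2$, and put $y_K=\ell^{-1}(1/K)$. Step 1 and $\ell=u/r$ give $\ln\ell(sV)=-s^2V/2+O(\ln V)$. Hence $y_K/V\to\alpha$.

Let $\mathcal G$ be the event $|\ln\mathcal E|\le\ln^2V$. Near $y_K$, the derivative $(\ln\ell)'=-r$ is bounded away from zero. So on $\mathcal G$,

$$M=y_K+O(|\ln\mathcal E|),\qquad p(M)=p(y_K)+O(|\ln\mathcal E|/V).$$

The complement of $\mathcal G$ contributes less than any power of $1/V$ to both expectations in (8). Indeed, the event $\mathcal E<e^{-\ln^2V}$ has probability at most $e^{-\ln^2V}$, and on it $u(M-V)\le u(y_K-V)=O(1)$. The event $\mathcal E>e^{\ln^2V}$ has the form $M<y^*$. By (5), it contributes at most

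$$KF(y^*)^{K-1}h(1)\le K\exp\big(-\tfrac12e^{\ln^2V}\big).$$

Uniformly on $\mathcal G$, we have $u(M-V)\to1-\alpha$ and $Q(M)/V\to\alpha(1-\alpha)$. This proves (a).

For (b), choose $K$ so that $p(y_K)=1/2+O(1/V)$. Then $\ln K=V/8+O(\ln V)$. On $\mathcal G$, equation (11) gives $Q(M)=Q_*+O\big((1+\ln^2\mathcal E)/V\big)$. Since $E\ln^2\mathcal E<\infty$, equation (8) gives $1/\beta(K)=2Q_*+O(1/V)$. Step 2 completes the proof. ∎

The form of (1) is therefore correct for large $V$ and small shocks. The limiting constants are $1/2$ and $2+\pi^2/4\approx4.47$; a fit at moderate $V$ need not reproduce them.

Part (a) explains why the relationship resembles a power law. Asymptotically, the exponent stays within a factor $4/3$ of its minimum throughout $e^{V/32}\le K\le e^{9V/32}$.

### 3.4 Firms of a given size

Let $K$ now be random, with

$$\omega_k=P(K=k)\sim c\,k^{-1-a}\qquad(k\to\infty),\tag{12}$$

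for fixed $a,c>0$. Simon's process gives $a>1$, and it approaches Zipf's law $a=1$ as the entry rate of firms vanishes [1]. For fixed $s>0$, put $x=e^{sV}$ and consider the size class $\mathcal C=\{x\le S\le2x\}$. Its growth variance is

$$\sigma^2(x)=E[\mathcal V\mid\mathcal C],$$

which includes all three terms of (2).

**Theorem 3.** *Assume (12), and fix $b>0$ and $\delta,\nu\ge0$. Put*

$$\bar a=\max(a,1),\qquad s_1=\bar a+\sqrt{\bar a^2-\bar a},\qquad s_2=\bar a+1+\sqrt{\bar a^2+\bar a-2}.$$

*As $V\to\infty$,*

$$-\frac1V\ln\sigma^2(e^{sV})\to I(s)=\begin{cases}0,&0<s\le s_1,\\ s^2/2-\bar a\,(s-1/2),&s_1\le s\le s_2,\\ s-3/2,&s\ge s_2.\end{cases}$$

The exponent of the limiting curve is $I'(s)/2$. It equals $0$, then $(s-\bar a)/2$, then $1/2$. For $a>1$ it jumps upward at $s_1$, and it exceeds $1/2$ just below $s_2$.

*Proof.* Write $X\lesssim Y$ for $X\le Ye^{o(V)}$, uniformly in $k$, and $X\doteq Y$ when both directions hold. Put

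$$\tau=e^{-s^2V/2},\qquad v_i=\min(\xi_i/x,1),\qquad m_j=Ev_1^j,\qquad k_*=1/m_1 .$$

Gaussian integration gives $m_j\doteq e^{-\mu_jV}$, where $\mu_j=s^2/2$ for $s\le j$ and $\mu_j=js-j^2/2$ for $s\ge j$. It also gives

$$\Lambda(x)\lesssim m_2,\qquad E[(\xi/x)^2;\xi\le x/2]\doteq m_2,\qquad P(x\le\xi\le3x/2)\doteq P(\xi>x/n)\doteq\tau$$

for each fixed $n$. Let $S_k=\xi_1+\dots+\xi_k$, $P_k=P(\mathcal C\mid K=k)$ and $N_k=E[\mathcal V;\mathcal C\mid K=k]$.

*Step 1: the three terms of (2).* On $\mathcal C$ we have $w_i\le v_i$. The first term therefore contributes at most $b^2\min(P_k,km_2)$ to $N_k$. The third contributes at most $\nu k\Lambda(x)P_k$.

For the second term, $\ln^2(1-w_i)\le4w_i^2$ when $w_i\le1/2$. At most one share exceeds $1/2$, and for that share

$$-\ln(1-w_i)\le L:=\ln\big(2x/\min(\xi_1,\xi_2)\big).$$

For a constant $C>s$ and large $V$, the sum is thus at most $4C^2V^2H+L^2\mathbf 1_{L>CV}$. The last term has mean $\lesssim e^{-(C-s)^2V/2}$, which is negligible for large enough $C$. Apart from this error,

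$$N_k\lesssim\min(P_k,km_2)+km_2P_k .\tag{13}$$

*Step 2: many products.* Fix a small $\epsilon>0$. Since $e^{-v}\le1-v/2$ on $[0,1]$,

$$P_k\le P\Big(\sum_iv_i\le2\Big)\le e^{2-km_1/2}.\tag{14}$$

The total contribution of $k>k_*e^{\epsilon V}$ to $\sum\omega_kP_k$ and $\sum\omega_kN_k$ is therefore doubly exponentially small.

*Step 3: few products.* Let $k\le k_*e^{-\epsilon V}$. Chernoff's inequality states that a sum of independent $[0,1]$-valued variables, with total mean $\mu$, reaches $n$ with probability at most $(e\mu/n)^n$. Apply it to the variables $(n\xi_i/x)\mathbf 1_{\xi_i\le x/n}$, with a fixed $n\ge s^2/(2\epsilon)$:

$$P_k\le kP(\xi>x/n)+(ekm_1)^n\lesssim k\tau .$$

Conversely, suppose one product lies in $[x,3x/2]$ and the others sum to less than $x/2$. These $k$ events are disjoint, and each implies $\mathcal C$ and $H\ge1/4$. By Markov's inequality, $P(S_{k-1}\ge x/2)\le2km_1$. Hence

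$$P(\mathcal C,\,H\ge1/4\mid K=k)\ge k\,P(x\le\xi\le3x/2)\,(1-2km_1).\tag{15}$$

Since $km_2\le1$, it follows from (13) and (15) that $P_k\doteq N_k\doteq k\tau$. This range contributes $\doteq\tau+\tau(k_*e^{-\epsilon V})^{1-a}$ to both sums.

*Step 4: the intermediate range.* For the remaining $k$, use $P_k\le1$ and $N_k\lesssim km_2$. Since $\tau\lesssim m_2\le1/k_*$, summing over $k$ and letting $\epsilon\to0$ gives the upper bounds in

$$P(\mathcal C)\doteq\tau+k_*^{-a},\qquad E[\mathcal V;\mathcal C]\doteq\tau+k_*^{1-a}m_2 .\tag{16}$$

For $s\le1$ we have $\tau\doteq m_2\doteq1/k_*$, so Step 3 supplies the lower bounds.

For $s>1$, Step 3 supplies the terms $\tau$. To obtain the other terms, take $1.2k_*\le k\le1.4k_*$. Then $km_2\to0$, because $\mu_2>\mu_1$. This quantity bounds both the variance of $\sum v_i$ and the probability that some $\xi_i$ exceeds $x$. So $S_k/x$ and $S_{k-1}/x$ lie in $[1,3/2]$ with probability tending to one. Thus $P_k\to1$, and

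$$N_k\ge b^2k\,E[(\xi/2x)^2;\xi\le x/2]\;P(x\le S_{k-1}\le3x/2)\gtrsim km_2 .$$

Summing over these $k$ proves (16).

*Step 5: the exponent.* By (16),

$$I(s)=\min\{s^2/2,\ \mu_2-\mu_1+a\mu_1\}-\min\{s^2/2,\ a\mu_1\}.$$

For $a\le1$ this equals $\mu_2-\mu_1$. For $a>1$ it equals $\min\{(s^2/2-a\mu_1)_+,\ \mu_2-\mu_1\}$. The first entry becomes positive at $s_1$, and it overtakes the second at $s_2$. Inserting $\mu_1$ and $\mu_2$ gives the stated formula. ∎

An exponent of order $1/V$, such as that of Theorem 2, is invisible on the scale of Theorem 3. The next result resolves the range $s<1$ for the variance $b^2H$ due to size shocks. It also covers a geometric number of products, which is the large-system form of Bose–Einstein allocation without entry of firms [1,5].

**Theorem 4.** *Fix $0<s<1$ and let $V\to\infty$. Under (12),*

$$E[H\mid\mathcal C]\to\begin{cases}\dfrac{1-s}{1-as},&a<1,\\[2mm] 1,&a\ge1.\end{cases}$$

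*If instead $K$ is geometric on $\{1,2,\dots\}$ with mean $K_0=e^{\lambda V}$, $\lambda>0$, the limit is $(1-s)/(1+s)$ when $s^2<2\lambda$, and $1$ when $s^2>2\lambda$.*

*Proof.* Let $\bar\tau=P(\xi>x)$. For fixed $v>0$, Gaussian tail estimates give

$$\frac{P(\xi>vx)}{\bar\tau}\to v^{-s},\qquad \frac{E[\xi/x;\,\xi\le vx]}{\bar\tau}\to\frac{s\,v^{1-s}}{1-s}.$$

In particular, $m_1\sim\bar\tau/(1-s)$.

Suppose $k\bar\tau\to t>0$. By the first limit, the points $\xi_i/x$ converge to $t^{1/s}J_i$, where the $J_i$ form a Poisson process of intensity $sv^{-1-s}dv$. By the second, the small points contribute negligibly to the sum and to the sum of squares. Hence

$$(S_k/x,\,H)\Rightarrow(t^{1/s}Y,\,H_\infty),\qquad Y=\sum_iJ_i,\qquad H_\infty=Y^{-2}\sum_iJ_i^2 .$$

The variable $Y$ is positive stable of index $s$, and it has a density. This is the known frozen limit of the random energy model [11,16].

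Let $a<1$. The bounds $P_k\le km_1$ and (14) justify dominated convergence in the sum over $k$, giving

$$E[H\mid\mathcal C]\to\frac{\int_0^\infty t^{-1-a}E[H_\infty;\,1\le t^{1/s}Y\le2]\,dt}{\int_0^\infty t^{-1-a}P(1\le t^{1/s}Y\le2)\,dt}=\frac{E[H_\infty Y^{as}]}{E[Y^{as}]}.$$

The last ratio is a known moment of the two-parameter Poisson–Dirichlet law [17], and it can be evaluated directly. Rescale the points so that $Ee^{-tY}=e^{-t^s}$. Then

$$E\Big[e^{-tY}\sum_i J_i^2\Big]=s(1-s)t^{s-2}e^{-t^s}.$$

Integrating against $t^{1-as}/\Gamma(2-as)$ gives $E[H_\infty Y^{as}]=(1-s)\Gamma(1-a)/\Gamma(2-as)$. Since $E[Y^{as}]=\Gamma(1-a)/\Gamma(1-as)$, the ratio is $(1-s)/(1-as)$.

In the geometric case with $s^2<2\lambda$, we have $K_0\bar\tau\to\infty$. Then $K_0\omega_k\le1$ for all $k$, and $K_0\omega_k\to1$ when $k\bar\tau\to t$. The same argument applies with $a=-1$.

For the remaining cases, note that $1-H\le\sum_{i\ne j}v_iv_j$ on $\mathcal C$. Together with (15), this gives

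$$E[1-H\mid\mathcal C]\le\text{const}\cdot\frac{E\min(1,K^2m_1^2)}{m_1\,E[K;\,K\le1/(4m_1)]}.$$

The right side is $o(1)$ for $a>1$. It is $O(1/\ln(1/m_1))=O(1/V)$ for $a=1$. In the geometric case with $s^2>2\lambda$, it is $O(K_0m_1)=o(1)$. ∎

For $a<1$, the limiting curve has exponent

$$\frac{1-a}{2V(1-s)(1-as)}$$

against size. This is of order $1/V$, as in Theorem 2, but it vanishes as $a$ approaches Zipf's value. For $a\ge1$, firms of these sizes typically owe their size to one product, so the variance does not fall. For a geometric number of products the exponent is $1/(V(1-s^2))$. If $\lambda<1/2$, the variance returns to its single-product value at $s=\sqrt{2\lambda}$. Theorems 3 and 4 thus give precise large-$V$ forms of the steep crossover and the upturn seen in [6].

## 4 Conclusions

Lognormal product sizes slow down diversification by an amount that can be computed. At a given number of products, the exponent always exceeds $2/(V+12)$, and its minimum is $1/(V/2+2+\pi^2/4+O(1/V))$. At a given size, the outcome also depends on the distribution of the number of products. For large $V$, the slow decay of the variance due to size shocks persists under a geometric law or a tail heavier than Zipf's. Under the Yule–Simon law it is replaced by a flat range and a steep crossover.

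Theorem 1 holds at every $V$, whereas Theorems 2–4 are asymptotic and may be approached slowly at realistic values. Product entry and exit are covered only by Theorem 3, and we have not studied the shape of the growth distribution. It remains open whether the bound $1/\beta<V/2+6$ holds for all $V$ with $6$ replaced by $2+\pi^2/4$. By Theorem 2, no smaller constant is possible.

## References

[1] Y. Ijiri, H. A. Simon, *Skew Distributions and the Sizes of Business Firms*, North-Holland, 1977.

[2] M. H. R. Stanley et al., Nature 379 (1996) 804.

[3] J. Sutton, Physica A 312 (2002) 577.

[4] G. De Fabritiis, F. Pammolli, M. Riccaboni, Physica A 324 (2003) 38.

[5] D. Fu et al., Proc. Natl. Acad. Sci. USA 102 (2005) 18801.

[6] M. Riccaboni, F. Pammolli, S. V. Buldyrev, L. Ponta, H. E. Stanley, Proc. Natl. Acad. Sci. USA 105 (2008) 19595.

[7] J. Moran, M. Riccaboni, Compositional growth models, arXiv:2404.07935.

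[8] M. Wyart, J.-P. Bouchaud, Physica A 326 (2003) 241.

[9] X. Gabaix, Econometrica 79 (2011) 733.

[10] J. Moran, A. Secchi, J.-P. Bouchaud, Revisiting granular models of firm growth, arXiv:2404.15226.

[11] B. Derrida, Phys. Rev. B 24 (1981) 2613; Physica D 107 (1997) 186.

[12] Y. V. Fyodorov, Pre-freezing of multifractal exponents in random energy models with logarithmically correlated potential, arXiv:0903.2502.

[13] B. Derrida, P. Mottishaw, Finite size corrections in the random energy model and the replica approach, arXiv:1410.1432.

[14] R. B. Leipnik, J. Austral. Math. Soc. Ser. B 32 (1991) 327.

[15] H. L. MacGillivray, Austral. J. Statist. 23 (1981) 247.

[16] G. Ben Arous, L. V. Bogachev, S. A. Molchanov, Probab. Theory Relat. Fields 132 (2005) 579.

[17] J. Pitman, M. Yor, Ann. Probab. 25 (1997) 855.
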